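\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\N{\mathbb N}
\def\PP{\mathbb P}
\def\EE{\mathbb E}
\def\F{\mathcal F}
\def\eps{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}
\numberwithin{equation}{section}

\begin{document}

\title{Quenched hitting times and periodicity via Jensen's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Rousseau--Todd dichotomy for quenched hitting
times in random subshifts of finite type. One block estimate, applied to the
sample measures and to their average, forces near equality in Jensen's
inequality, and the quenched law follows. The proof allows slower mixing than
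the original one and covers infinite alphabets.
\end{abstract}

\maketitle

\section{Introduction}

Let $f:X\to X$ preserve a probability measure $\mu$, and for $A\subset X$ put
\[
\tau_A(x):=\inf\{k\ge1: f^k(x)\in A\}.
\]
Hitting time statistics describe the law of $\mu(A)\tau_A$ as $A$ shrinks to a
point $z$. For a Gibbs measure on a mixing subshift of finite type, and the
cylinders $C_n(z)$ around $z$, one has
\begin{equation}\label{eq:HTS}
\lim_{n\to\infty}\mu\left(\tau_{C_n(z)}>\frac{t}{\mu(C_n(z))}\right)=e^{-\Theta t}.
\end{equation}
The \emph{extremal index} $\Theta$ lies in $(0,1)$ if $z$ is periodic and equals
$1$ otherwise, see \cite{Hir93,FerPol12,FreFreTod12}.

A random subshift carries a family of sample measures $\mu_\omega$, whose
average is $\mu$. Then \eqref{eq:HTS} is called the annealed law. The quenched
law asks for the same limit, on the same time scale, under almost every
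$\mu_\omega$. Rousseau, Saussol and Varandas \cite{RouSauVar14} proved it for
typical $z$, and Rousseau and Todd \cite{RouTod15} obtained the dichotomy for
every $z$.

The proof in \cite{RouTod15} runs the recursion of Hirata, Saussol and Vaienti
\cite{HirSauVai99} one time step at a time, which leaves two tasks. The first is
to show that three random error sums vanish almost surely. One of them counts
short returns and depends on whether $z$ is periodic. The second task is a
strong law of large numbers for the random exponent, proved by a second moment
computation.

Several other approaches have appeared since. Haydn and Todd \cite{HayTod17}
obtain compound Poisson limits at periodic points from factorial moments, using
the strong law of \cite{RouSauVar14}. Freitas, Freitas and Vaienti
\cite{FreFreVai17} give a block argument for non-stationary processes which
takes the convergence of the expected number of visits as a hypothesis.
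Crimmins and Saussol \cite{CriSau20} avoid the strong law at non-periodic points
by making the time scale random. Under different hypotheses there are also
proofs by spectral perturbation \cite{AtnFroGonVai22} and by mixing of all
orders \cite{Aue26}. The closest to ours is that of Amorim, Haydn and Vaienti
\cite{AmoHayVai24}, who use blocks of equal length and control the resulting
random terms by a Borel--Cantelli argument.

In this paper we prove the theorem of \cite{RouTod15} with no second moment
computation and no random sums of short returns. Cut time into blocks, and let
$M(\omega)$ be the $\mu_\omega$-expected number of blocks in which $C_n(z)$ is
visited. Since $\mu_\omega$ is mixing, it gives probability about
$e^{-M(\omega)}$ to the event that there is no visit. Since $\mu$ is mixing, it
gives this event probability about $e^{-\EE M}$, by the same estimate. But $\mu$
is the average of the $\mu_\omega$, so $\EE e^{-M}$ is close to $e^{-\EE M}$. By
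strict convexity, $M$ is close to the constant $\EE M$. Periodicity plays no
part in this argument, and enters only when that constant is evaluated.

The ingredients are classical. Blocks separated by gaps were used for hitting
times by Galves and Schmitt \cite{GalSch97} and by Abadi and Saussol
\cite{AbaSau11}. Reading the extremal index from a single block goes back to
Leadbetter \cite{Lea83} and O'Brien \cite{OBr87}. The inequality
$\EE e^{-M}\ge e^{-\EE M}$ is the familiar excess of zeros in a mixed Poisson
law, see Feller \cite{Fel43}. Our contribution is to use its case of near
equality to pass from the annealed hitting time law to the quenched one. We are
not aware of an earlier use of this step.

The setting and the results are in Section~\ref{sec:results}.
Section~\ref{sec:single} contains two estimates, each for a single measure, and
Section~\ref{sec:proof} proves the quenched law. None of the results cited above
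is used in the proofs.

\section{The dichotomy for random subshifts}\label{sec:results}

We work in the setting of \cite{RouTod15}. The randomness is given by an
invertible ergodic probability preserving system $(\Omega,\theta,\PP)$, and
$\sigma$ is the shift on $X=\N^{\N_0}$. Measurable transition matrices
$(a_{ij}(\omega))_{i,j\in\N}$ with entries in $\{0,1\}$ determine the fibres
\[
X_\omega=\{x\in X: a_{x_ix_{i+1}}(\theta^i\omega)=1\text{ for all }i\}.
\]
Let $\nu$ be a probability measure on $\{(\omega,x):x\in X_\omega\}$ which
projects to $\PP$ and is invariant under
$(\omega,x)\mapsto(\theta\omega,\sigma x)$. Its disintegration
$d\nu=d\mu_\omega\,d\PP$ defines the \emph{sample measures} $\mu_\omega$, and
$\mu=\int\mu_\omega\,d\PP$ is the \emph{marginal measure}. Uniqueness of the
disintegration gives $\sigma_*\mu_\omega=\mu_{\theta\omega}$ almost surely, so
$\mu$ is $\sigma$-invariant. We write $\EE$ for integration against $\PP$.

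Let $C_n(y)=\{x\in X:x_i=y_i\text{ for }0\le i<n\}$, and let $\F_0^n$ consist of
the unions of such $n$-cylinders. The assumptions involve constants $c_0,h_0>0$
and a summable function $\psi\ge0$. For all $n,k,g\ge1$, $E\in\F_0^n$ and
$F\in\F_0^k$:
\begin{itemize}
\item[(I)] $|\mu(E\cap\sigma^{-n-g}F)-\mu(E)\mu(F)|\le\psi(g)$;
\item[(II)] for almost every $\omega$ and all $y\in X_\omega$, we have
$\mu(C_n(y))\ge c_0^{-1}e^{-h_0n}$;
\item[(III)] for almost every $\omega$,
\[
|\mu_\omega(E\cap\sigma^{-n-g}F)-\mu_\omega(E)\mu_{\theta^{n+g}\omega}(F)|
\le\psi(g)\mu_\omega(E)\mu_{\theta^{n+g}\omega}(F);
\]
\item[(IV)] $\beta:=\esssup_\omega\sup_{y}\mu_\omega(C_1(y))<1$.
\end{itemize}
Condition (III) follows from its countably many cases in which $E$ and $F$ are
cylinders. So we may discard one $\theta$-invariant null set and use these
properties for every $\omega$.

The required mixing rate is expressed through the following standard bound
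(cf.\ \cite{GalSch97,RouTod15}).

\begin{lemma}\label{lem:cyl}
Under (III) and (IV) there are $c_1,h_1>0$ such that, almost surely,
\begin{equation}\label{eq:cyl}
\mu_\omega(C_n(y))\le c_1e^{-h_1n}\qquad\text{for all $y\in X$ and $n\ge1$.}
\end{equation}
\end{lemma}

\begin{proof}
Choose $d\ge2$ with $\rho:=(1+\psi(d-1))\beta<1$. For $n>d$, forgetting the
symbols $y_1,\dots,y_{d-1}$ and applying (III) gives
$\mu_\omega(C_n(y))\le\rho\,\mu_{\theta^d\omega}(C_{n-d}(\sigma^dy))$. For
$n\le d$ we have $\mu_\omega(C_n(y))\le\rho$. By induction,
$\mu_\omega(C_n(y))\le\rho^{n/d}$.
\end{proof}

From now on $c_1,h_1$ are any positive constants satisfying \eqref{eq:cyl}. We
consider points $z$ with $\mu(C_n(z))>0$ for all $n$, since otherwise the time
scale is undefined. Period always means least period.

\begin{theorem}\label{thm:main}
Suppose that (I)--(IV) hold and that $\psi(g)=O(g^{-q})$ for some
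$q>\frac{h_0}{h_1}-1$. Given $z\in X$, set
\[
\Theta_n:=\begin{cases}
\mu(C_n(z)\setminus C_{n+p}(z))/\mu(C_n(z))&\text{if $z$ has period $p$,}\\
1&\text{if $z$ is not periodic.}
\end{cases}
\]
Then for $\PP$-almost every $\omega$ and all $t\ge0$,
\begin{equation}\label{eq:main}
\mu_\omega\left(\tau_{C_n(z)}>\frac{t}{\mu(C_n(z))}\right)-e^{-\Theta_nt}
\longrightarrow0\qquad\text{as }n\to\infty.
\end{equation}
In particular, the probability in \eqref{eq:main} converges
\begin{itemize}
\item[(a)] to $e^{-\Theta t}$, if $z$ is periodic and $\Theta=\lim_n\Theta_n$
exists;
\item[(b)] to $e^{-t}$, if $z$ is not periodic.
\end{itemize}
\end{theorem}

Bounded convergence gives the annealed version.

\begin{corollary}\label{cor:annealed}
Theorem~\ref{thm:main} remains true with $\mu$ in place of $\mu_\omega$ in
\eqref{eq:main}.
\end{corollary}

\begin{remark}
These statements contain \cite[Theorem 2.2 and Corollary 2.3]{RouTod15}, which
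assume the faster rate $\psi(g)g^q\to0$ with $q>2h_0/h_1$.
\end{remark}

Assumption (II) forces the alphabet to be finite. As in
\cite[Theorem 2.5]{RouTod15}, it can be dropped if (I) is strengthened to
\begin{itemize}
\item[(I$'$)] $|\mu(E\cap\sigma^{-n-g}F)-\mu(E)\mu(F)|\le\psi(g)\mu(E)\mu(F)$.
\end{itemize}

\begin{theorem}\label{thm:infinite}
The conclusions of Theorem~\ref{thm:main} and Corollary~\ref{cor:annealed} hold
under (I$'$), (III) and (IV), for any summable $\psi$.
\end{theorem}

\section{Hitting probabilities for a single measure}\label{sec:single}

The first estimate is the usual telescoping argument. It holds for any
probability measure $P$, and we will apply it to both $\mu_\omega$ and $\mu$.

\begin{lemma}\label{lem:void}
Let $U_0,\dots,U_{m-1}$ be events and let $V_i=\bigcap_{i\le j<m}U_j^c$, with
$V_m$ the whole space. Then
\[
\Big|P(V_0)-e^{-\sum_{i<m}P(U_i)}\Big|
\le\sum_{i<m}\Big(P(U_i)^2+\big|P(U_i\cap V_{i+1})-P(U_i)P(V_{i+1})\big|\Big).
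\]
\end{lemma}

\begin{proof}
We have $P(V_i)=P(V_{i+1})-P(U_i\cap V_{i+1})$, and $|1-u-e^{-u}|\le u^2$ for
$u\ge0$. So the $i$th term on the right bounds the modulus of
$P(V_i)-e^{-P(U_i)}P(V_{i+1})$. Multiply this difference by
$e^{-\sum_{j<i}P(U_j)}\le1$ and sum over $i$; the sum telescopes.
\end{proof}

The second estimate gives the $\mu$-probability of a visit during one block. It
is the only place where periodicity matters.

\begin{lemma}\label{lem:block}
Assume (III) and (IV), and write $A=C_n(z)$. If the integers $\ell=\ell_n$
satisfy $\ell\to\infty$ and $\ell e^{-h_1n}\to0$, then
\[
\frac{\mu(\tau_A\le\ell)}{\ell\mu(A)}-\Theta_n\longrightarrow0.
\]
\end{lemma}

\begin{proof}
Let $\mu_A=\mu(\,\cdot\mid A)$. Splitting $\{\tau_A\le\ell\}$ according to the
time $\ell-j$ of the last visit to $A$ in $[1,\ell]$, we get by invariance
\begin{equation}\label{eq:last}
\frac{\mu(\tau_A\le\ell)}{\ell\mu(A)}=\frac1\ell\sum_{j=0}^{\ell-1}\mu_A(\tau_A>j).
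\end{equation}
Fix an integer $r\ge1$, with $r\ge p$ if $z$ has period $p$. For $1\le j\le r$
and $n$ large, the set $A\cap\sigma^{-j}A$ is empty if $\sigma^jz\ne z$, and
equals $C_{n+j}(z)$ if $\sigma^jz=z$. Hence $\mu_A(\tau_A>r)=\Theta_n$ for large
$n$.

A visit at a time $j>r$ prescribes $n$ symbols, of which the last
$s=\min(j-1,n)$ lie at positions greater than $n$. So (III) and \eqref{eq:cyl}
give
\[
\mu_\omega(A\cap\sigma^{-j}A)\le Ke^{-h_1s}\mu_\omega(A),
\qquad K:=c_1(1+\sup\psi).
\]
Integrating in $\omega$ and summing over $r<j\le\ell$, we find that for large
$n$ the average \eqref{eq:last} differs from $\Theta_n$ by at most
\[
\frac r\ell+\mu_A(r<\tau_A\le\ell)
\le\frac r\ell+K\ell e^{-h_1n}+K\sum_{s\ge r}e^{-h_1s}.
\]
Let $n\to\infty$ and then $r\to\infty$.
\end{proof}

\section{Proof of the quenched dichotomy}\label{sec:proof}

For sequences of random variables on $\Omega$, possibly constant, write
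\[
Y_n\approx Z_n\qquad\text{if}\qquad\sum_n\EE|Y_n-Z_n|<\infty.
\]
This is an equivalence relation. It implies $\EE Y_n\approx\EE Z_n$ and, by
monotone convergence, $Y_n-Z_n\to0$ almost surely.

\begin{lemma}\label{lem:jensen}
If $M_n\ge0$ have bounded means and $\EE e^{-M_n}\approx e^{-\EE M_n}$, then
$M_n-\EE M_n\to0$ almost surely.
\end{lemma}

\begin{proof}
The function $\Phi(x)=e^{-x}-1+x$ is non-negative, and
\begin{equation}\label{eq:jensen}
\EE\,\Phi(M_n-\EE M_n)=e^{\EE M_n}\big(\EE e^{-M_n}-e^{-\EE M_n}\big)
\end{equation}
is summable. Thus $\Phi(M_n-\EE M_n)\to0$ almost surely. The lemma follows
because $\Phi$ is bounded away from $0$ outside any neighbourhood of $0$.
\end{proof}

\subsection{Finite alphabets}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to prove \eqref{eq:main} almost surely for each rational $t>0$.
Indeed, both terms are non-increasing in $t$ and equal $1$ at $t=0$, and
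$t\mapsto e^{-\Theta_nt}$ is $1$-Lipschitz.

\smallskip
\emph{The blocks.} Choose $h$ with $h_0/(q+1)<h<h_1$. For $n\ge2$, omitting $n$
from the notation, let $A=C_n(z)$ and
\[
g=\lceil e^{hn}\rceil,\qquad L=n^2(n+g),\qquad \ell=L-n-g,\qquad
m=\left\lfloor\frac{t}{L\mu(A)}\right\rfloor.
\]
Then $\eps:=c_1Le^{-h_1n}$ is summable in $n$. So is $\psi(g)$, because $g$ is
eventually strictly increasing. Since $L\mu(A)\le\eps$ and $\ell/L=1-n^{-2}$,
\begin{equation}\label{eq:count}
0\le t-m\ell\mu(A)\le\eps+tn^{-2}.
\end{equation}
We observe the first $\ell$ times in each of $m$ blocks of length $L$. That is,
we put
\[
U=\{\tau_A\le\ell\},\qquad U_i=\sigma^{-iL}U\quad(0\le i<m),\qquad
M(\omega)=\sum_{i<m}\mu_\omega(U_i),
\]
and define $V_i$ as in Lemma~\ref{lem:void}. The union bound gives
$\mu_\omega(U_i)\le\eps$ and $\EE M=m\mu(U)\le t$.

The event $V_0$ forbids visits to $A$ at $m\ell$ of the times in
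$[1,t/\mu(A)]$, while $\{\tau_A>t/\mu(A)\}$ forbids them at all of these times.
So the first event contains the second, and the difference has $\mu$-measure at
most $t-m\ell\mu(A)$. By \eqref{eq:count},
\begin{equation}\label{eq:gaps}
\mu_\omega\big(\tau_A>t/\mu(A)\big)\approx\mu_\omega(V_0).
\end{equation}

\smallskip
\emph{Mixing.} We have $U\in\F_0^{L-g}$ and
$U_i\cap V_{i+1}=\sigma^{-iL}(U\cap\sigma^{-L}F)$, where
$F=\bigcap_{0\le j<m-i-1}U_j^c$ depends on finitely many coordinates. Hence
(III), at $\theta^{iL}\omega$, and (I) apply to $U_i$ and $V_{i+1}$ with gap
$g$. Lemma~\ref{lem:void}, for $P=\mu_\omega$ and for $P=\mu$, gives
\begin{align}
\big|\mu_\omega(V_0)-e^{-M(\omega)}\big|&\le(\eps+\psi(g))M(\omega),
\label{eq:quenched}\\
\big|\mu(V_0)-e^{-\EE M}\big|&\le\eps t+m\psi(g).\label{eq:annealed}
\end{align}
As $\mu(A)>0$, the cylinder $A$ meets $X_\omega$ with positive probability, so
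(II) gives $\mu(A)\ge c_0^{-1}e^{-h_0n}$. Therefore
\[
m\psi(g)\le\frac{t\,\psi(g)}{g\,\mu(A)}=O\big(e^{(h_0-(q+1)h)n}\big),
\]
which is summable by the choice of $h$. Since $\EE M\le t$, we conclude that
\begin{equation}\label{eq:both}
\mu_\omega(V_0)\approx e^{-M}\qquad\text{and}\qquad\mu(V_0)\approx e^{-\EE M}.
\end{equation}

\smallskip
\emph{Convexity.} Taking expectations in the first relation and comparing with
the second gives $\EE e^{-M}\approx e^{-\EE M}$. By Lemma~\ref{lem:jensen},
$M-\EE M\to0$ almost surely. By \eqref{eq:count} and Lemma~\ref{lem:block},
\[
\EE M=m\ell\mu(A)\cdot\frac{\mu(\tau_A\le\ell)}{\ell\mu(A)}=\Theta_nt+o(1).
\]
So $e^{-M}-e^{-\Theta_nt}\to0$ almost surely, and \eqref{eq:main} follows from
\eqref{eq:gaps} and \eqref{eq:both}.
\end{proof}

\subsection{Countable alphabets}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
Repeat the proof above with $h=h_1/2$. Assumptions (I) and (II) and the rate of
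$\psi$ served only to handle the term $m\psi(g)$ in \eqref{eq:annealed}. Under
(I$'$) this term is replaced by $m\psi(g)\mu(U)\le t\psi(g)$, which is summable.
\end{proof}

\begin{remark}
The proof shows that the mixing of $\mu$ is needed only to obtain an annealed
estimate with summable error. Assume just (III) and (IV), take $h=h_1/2$, and
suppose that \eqref{eq:main} holds with $\mu$ in place of $\mu_\omega$. Then
$\EE e^{-M}-e^{-\EE M}\to0$, so $M-\EE M\to0$ in probability by
\eqref{eq:jensen}. Thus the annealed law alone implies that \eqref{eq:main}
holds in $\PP$-probability.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AbaSau11} M. Abadi and B. Saussol,
\emph{Hitting and returning to rare events for all alpha-mixing processes},
Stochastic Process. Appl. \textbf{121} (2011), 314--323.

\bibitem{AmoHayVai24} L. Amorim, N. Haydn and S. Vaienti,
\emph{Compound Poisson distributions for random dynamical systems using
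probabilistic approximations}, arXiv:2402.02759.

\bibitem{AtnFroGonVai22} J. Atnip, G. Froyland, C. Gonz\'alez-Tokman and
S. Vaienti, \emph{Perturbation formulae for quenched random dynamics with
applications to open systems and extreme value theory}, arXiv:2206.02471.

\bibitem{Aue26} M. Auer,
\emph{Quenched limit theorems via mixing of all orders for random dynamical
systems}, arXiv:2605.30964.

\bibitem{CriSau20} H. Crimmins and B. Saussol,
\emph{Quenched Poisson processes for random subshifts of finite type},
arXiv:2011.13610.

\bibitem{Fel43} W. Feller,
\emph{On a general class of ``contagious'' distributions},
Ann. Math. Statist. \textbf{14} (1943), 389--400.

\bibitem{FerPol12} A. Ferguson and M. Pollicott,
\emph{Escape rates for Gibbs measures},
Ergodic Theory Dynam. Systems \textbf{32} (2012), 961--988.

\bibitem{FreFreTod12} A. C. M. Freitas, J. M. Freitas and M. Todd,
\emph{The extremal index, hitting time statistics and periodicity},
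Adv. Math. \textbf{231} (2012), 2626--2665.

\bibitem{FreFreVai17} A. C. M. Freitas, J. M. Freitas and S. Vaienti,
\emph{Extreme value laws for non stationary processes generated by sequential
and random dynamical systems},
Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{53} (2017), 1341--1370.

\bibitem{GalSch97} A. Galves and B. Schmitt,
\emph{Inequalities for hitting times in mixing dynamical systems},
Random Comput. Dynam. \textbf{5} (1997), 337--347.

\bibitem{HayTod17} N. Haydn and M. Todd,
\emph{Return times at periodic points in random dynamics},
Nonlinearity \textbf{30} (2017), 73--89.

\bibitem{Hir93} M. Hirata,
\emph{Poisson law for Axiom A diffeomorphisms},
Ergodic Theory Dynam. Systems \textbf{13} (1993), 533--556.

\bibitem{HirSauVai99} M. Hirata, B. Saussol and S. Vaienti,
\emph{Statistics of return times: a general framework and new applications},
Comm. Math. Phys. \textbf{206} (1999), 33--55.

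\bibitem{Lea83} M. R. Leadbetter,
\emph{Extremes and local dependence in stationary sequences},
Z. Wahrsch. Verw. Gebiete \textbf{65} (1983), 291--306.

\bibitem{OBr87} G. L. O'Brien,
\emph{Extreme values for stationary and Markov sequences},
Ann. Probab. \textbf{15} (1987), 281--291.

\bibitem{RouSauVar14} J. Rousseau, B. Saussol and P. Varandas,
\emph{Exponential law for random subshifts of finite type},
Stochastic Process. Appl. \textbf{124} (2014), 3260--3276.

\bibitem{RouTod15} J. Rousseau and M. Todd,
\emph{Hitting times and periodicity in random dynamics},
J. Stat. Phys. \textbf{161} (2015), 131--150; arXiv:1503.06867.

\end{thebibliography}

\end{document}
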